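\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}\newcommand{\cV}{\mathcal V}\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}\newcommand{\cD}{\mathcal D}
\newcommand{\A}{\mathfrak a}\newcommand{\G}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\res}{\operatorname{res}}\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}

\title[Classification of quantum groups in higher genus]
{Building blocks and classification of quantum groups in higher genus}
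\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quantum current algebras associated with a simple Lie algebra,
a complex curve $X$, a rational differential $\omega$ and a finite set $S$
containing its zeroes and poles. Each of them is a tensor product, with central
generators identified, of local algebras indexed by the orders and residues of
$\omega$ at $S$. Two of them are isomorphic if and only if these orders and the
squares of these residues agree. The regular subalgebra, on the other hand,
determines $X-S$ and $\pm\omega$.
\end{abstract}

\maketitle

In \cite{ER1,ER2}, Enriquez and Rubtsov attached an algebra $U_\hbar\G$ to a
compact complex curve $X$, a nonzero rational differential $\omega$ and a finite
nonempty set $S$ containing its zeroes and poles. It deforms the enveloping
algebra of a double extension of $\mathfrak{sl}_2\otimes\cK$, where $\cK$ is the
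sum of the local fields at $S$. It contains a regular subalgebra $U_\hbar\G_R$,
corresponding to the ring $R$ of functions on $X-S$. Enriquez extended the
construction to every simple Lie algebra $\A$ in \cite{E}.

The introduction of \cite{ER2} asks how these algebras depend on $(X,\omega)$.
The closest answer known to us is Thm.~3.1 of \cite{ER3}. It concerns
$\A=\mathfrak{sl}_2$ and the subalgebra $U_\hbar\G'$ obtained by omitting the
derivation, and expresses it as a product of ``building blocks'' attached to the
forms $z^ndz$. We know of no earlier result distinguishing two of these algebras.
Here we solve the isomorphism problem for $U_\hbar\G'$ and for $U_\hbar\G_R$, for
every simple $\A$.

In sect.~\ref{s1}, we place $U_\hbar\G'$ in a family of algebras $U(\beta)$,
defined from local data only. In sect.~\ref{s2}, we give explicit isomorphisms
between the members of this family. They decompose $U_\hbar\G'$ into blocks
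$U_{n_s,\rho_s}$, where $n_s$ and $\rho_s$ are the order and the residue of
$\omega$ at $s\in S$ (Thm.~\ref{blocks}).

In sects.~\ref{s3} and \ref{s4}, we prove the converse (Thm.~\ref{class}):
\emph{the family of pairs $(n_s,\rho_s^2)$, up to permutation, is a complete
invariant of the topological $\CC[[\hbar]]$-algebra $U_\hbar\G'$.} The
isomorphisms are not assumed to respect coproducts, gradings or the central
generator, nor to have any particular classical limit. It follows that the
statement of \cite{ER3} needs a correction when $\omega$ has poles: the orders
alone do not suffice (Rem.~\ref{correction}).

In sect.~\ref{s5}, we show that $U_\hbar\G_R$ retains all the global information:
\emph{as an abstract $\CC[[\hbar]]$-algebra, it determines and is determined by
$(X-S,\pm\omega)$} (Thm.~\ref{torelli}). For the classical fact that the Lie
algebra $\A\otimes R$ determines $R$, see \cite{FS}.

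Let us indicate the origin of our tools. Multiplying currents by Cartan fields
to change the structure function is used at level zero in \cite[Rem.~1]{ER3}.
The passage to Yangians in sect.~\ref{s3} follows an idea of Gautam and Toledano
Laredo \cite{GTL}. The invariant of sect.~\ref{s4} adapts the elliptic characters
of Etingof--Moura and Chari--Moura \cite{EM,CM}. The description of relations by
Feigin--Odesskii shuffle algebras comes from \cite{ER2,E}.

We do not examine coproducts or the derivation. The classification of
$U_\hbar\G'$ refers to the completed tensor algebra of \cite{ER2}, and we make no
claim about larger completions.

\section{Quantum current algebras}\label{s1}

\subsection{Operators and kernels}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\A$, and let $d_i$ be the
coprime positive integers such that $b_{ij}=d_ia_{ij}=(\alpha_i,\alpha_j)$ is
symmetric. Let $S$ be a finite nonempty set and $\cK=\oplus_{s\in S}\cK_s$, with
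$\cK_s=\CC((z_s))$. Let $\omega=(\omega_s)$ be a family of nonzero one-forms; it
need not come from a curve. Set
$$
\langle\phi,\psi\rangle=\sum_s\res_s(\phi\psi\omega),\qquad \pa\phi=d\phi/\omega .
$$
We give $\cV=\cK^I$ the componentwise product and the sum of these pairings. Its
elements are viewed as functions of one variable $z$, which carries a color in
$I$ and a point of $S$. The completed tensor power $\cV^{\hat\otimes n}$ is a
product of copies of $\CC[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}]$. We call its
elements \emph{regular}. \emph{Meromorphic} functions are obtained by inverting
the $z_a-z_b$, for $z_a,z_b$ at the same point of $S$.

Let $E$ be the algebra of continuous endomorphisms of $\cV$. An operator $M$ has
a transpose $M^\top$ and a kernel, defined by
$(M\phi)(z)=\langle M(z,\cdot),\phi\rangle$. Let $E_+$ consist of the operators
whose images have bounded pole order; their kernels have components in
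$\CC((w))((z))$. Then $E_-=E_+^\top$ consists of the operators vanishing on an
open subspace. These are Tate's two-sided ideals \cite{T}, and $E_0=E_+\cap E_-$
consists of the operators with regular kernel.

From now on, we adjoin a central variable $K$ and then take formal series in
$\hbar$; thus $E$ means $E[K][[\hbar]]$. Set $q=e^\hbar$ and
$$
\tau=q^{-K\pa},\qquad T_{ij}=\frac{q^{b_{ij}\pa/2}-q^{-b_{ij}\pa/2}}{\hbar\pa}.
$$
The operator $\tau$ is a ring automorphism with $\tau^\top=\tau^{-1}$. The
operator $T=(T_{ij})$ is symmetric and invertible, and commutes with $\tau$.

\subsection{Polarizations}

A \emph{polarization} is an operator $\beta\in E_+$ with $\beta+\beta^\top=T$.

\begin{lemma}\label{pol}
There is a polarization which is block diagonal with respect to $S$. Two
polarizations differ by an antisymmetric element of $E_0$. The kernels of $\beta$
and $-\beta^\top$ are the expansions, for $z\ll w$ and $w\ll z$, of one
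antisymmetric meromorphic function $\beta(z,w)$.
\end{lemma}

{\em Proof.} Let $\Pi$ be the componentwise projection on $\CC[[z]]$ along
$z^{-1}\CC[z^{-1}]$. Then $\Pi\in E_+$ and $1-\Pi\in E_-$, so
$\frac12(T\Pi+(1-\Pi^\top)T)$ is a block diagonal polarization. A difference of
polarizations is antisymmetric and lies in $E_+$, hence in $E_0$. Since
$1-\Pi^\top-\Pi\in E_0$, every polarization satisfies
\begin{equation}\label{sing}
\beta-T\Pi=-\beta^\top-T(\Pi-1)\in E_0 .
\end{equation}
Finally, the kernels of $\Pi$ and $\Pi-1$ are the two expansions of
$(dw/\omega(w))/(w-z)$. \qed\medskip

To a polarization we attach the operators
$$
A=\beta+\tau\beta^\top,\qquad \Theta=A(1-\tau^{-1}),\qquad P=\beta A^{-1},
\qquad \beta'=PT .
$$
Here $A$ is invertible because $A\equiv T$ mod $\hbar$. We have $P\in E_+$ and
$1-P=\tau\beta^\top A^{-1}\in E_-$. Expanding the definitions gives
$\Theta+\Theta^\top=T-\tau T\tau^{-1}=0$, and then
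\begin{equation}\label{ids}
P\Theta=T-A^\top,\qquad A^\top+\Theta=\tau A^\top,\qquad
\beta'=\beta-P\Theta P^\top .
\end{equation}
In particular, $\beta'$ is again a polarization.

\subsection{The algebra $U(\beta)$}\label{def}

Take generators $e[\phi],f[\phi],H[\phi]$, linear in $\phi\in\cV$. As in
\cite{ER2}, we form the completed tensor algebra
$$
\cT=\Big(\bigoplus_{n\ge0}(\cV^{\oplus3})^{\hat\otimes n}\Big)[K][[\hbar]] .
$$
Each coefficient of a power of $\hbar$ ranges over an increasing union of
linearly compact spaces. We give this union the inductive limit linear topology,
and $\cT$ the product topology. The algebraic tensor algebra is dense in $\cT$.

Define fields by $H[\phi]=\langle\phi,H(z)\rangle$, and similarly for $e,f$. An
index $i$ indicates the component of color $i$. Set
$$
X^+=\hbar PH,\qquad X^-=\hbar(P-1)H .
$$
Products of kernels $M(z,w_1)\cdots M(z,w_n)$ make sense for $M\in E_+$ and for
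$M\in E_-$, and pairing them with $\phi(z)$ gives regular functions. So
$\langle\phi,\exp X^\pm\rangle$ belongs to $\cT$. Consider the relations
\begin{gather}
[H[\phi],H[\psi]]=\hbar^{-1}\langle\phi,\Theta\psi\rangle,\label{R1}\\
[H[\phi],e[\psi]]=e[\psi\cdot A^\top\phi],\qquad
[H[\phi],f[\psi]]=-f[\psi\cdot T\phi],\label{R2}\\
[e[\phi],f[\psi]]=\hbar^{-1}\big(\langle\phi\psi,\exp X^+\rangle
-\langle(\tau\phi)\psi,\exp X^-\rangle\big).\label{R3}
\end{gather}
They imply
\begin{equation}\label{Xe}
\begin{aligned}
[X^+(z),e(w)]&=\hbar\beta(z,w)e(w), &
[X^-(z),e(w)]&=-\hbar(\tau\beta^\top)(z,w)e(w),\\
[X^+(z),f(w)]&=-\hbar\beta'(z,w)f(w), &
[X^-(z),f(w)]&=\hbar\beta'^\top(z,w)f(w).
\end{aligned}
\end{equation}

For $F\in\cV^{\hat\otimes n}$, set $e[F]=\langle F,e(z_1)\cdots e(z_n)\rangle$, and
define $f[F]$ likewise. Let $\Sh_\beta F$ be the sum over all permutations of the
variables of the meromorphic function
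$$
F(z_1,\dots,z_n)\prod_{a<b}\exp\big(\tfrac\hbar2\beta(z_a,z_b)\big).
$$
The \emph{null relations} are $e[F]=0$ for $\Sh_\beta F=0$, and $f[F]=0$ for
$\Sh_{-\beta'}F=0$. For $n=2$, these are the vertex relations with structure
functions $\exp\hbar\beta$ and $\exp(-\hbar\beta')$.

We define $U(\beta)=U(\omega,\beta)$ as the quotient of $\cT$ by the closed ideal
generated by
\begin{itemize}
\item the relations (\ref{R1})--(\ref{R3});
\item the null relations in two variables;
\item the null relations whose variables all lie at one point of $S$.
\end{itemize}
This definition does not depend on the coordinates $z_s$.

\begin{lemma}\label{auto}
Let $B$ be a torsion-free, $\hbar$-adically separated $\CC[[\hbar]]$-algebra. Let
$\cT\to B$ be a morphism with closed kernel, under which (\ref{R1})--(\ref{R3})
hold. Suppose that the adjoint action of the $e_i[1],f_i[1],H_i[1]$ makes
$B/\hbar B$ a sum of finite-dimensional $\A$-modules. Then all null relations
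hold in $B$.
\end{lemma}

{\em Proof.} We treat $e[F]$ by induction on $n$; the case of $f[F]$ is the same.
For $n=1$, $F$ is zero. For $n>1$, we may assume that $y=e[F]$ has a weight
$\nu$, which is a sum of $n$ simple roots. Set
$$
F^\sharp=\sum_{a=1}^nF(z_1,\dots,z_{a-1},z,z_a,\dots,z_{n-1})
\prod_{b\ge a}\exp\hbar\beta(z,z_b),
$$
and let $F^\sharp_+,F^\sharp_-$ be its expansions for $z\ll z_b$ and $z\gg z_b$.
By (\ref{R3}) and (\ref{Xe}),
\begin{align*}
\hbar[y,f[\psi]]={}&\langle\psi(z)F^\sharp_+,\,e(z_1)\cdots e(z_{n-1})\exp X^+(z)\rangle\\
&-\langle(\tau^{-1}\psi)(z)F^\sharp_-,\,e(z_1)\cdots e(z_{n-1})\exp(\tau^{-1}X^-)(z)\rangle .
\end{align*}
Applying $\Sh_\beta$ to $F^\sharp$ in $z_1,\dots,z_{n-1}$ gives
$\Sh_\beta F\cdot\prod_b\exp\frac\hbar2\beta(z,z_b)=0$. So each coefficient in $z$
of $F^\sharp_\pm$ defines a null relation. By induction and closedness of the
kernel, $y$ commutes in $B$ with all $f[\psi]$.

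If $y\ne0$, write $y=\hbar^my_0$ with $y_0\notin\hbar B$. The class of $y_0$ is a
lowest weight vector of weight $\nu$. This is impossible, since $\nu$ is not
antidominant. \qed

\subsection{Comparison with the algebras of \cite{ER2,E}}\label{compare}

Suppose that $(\cK,\omega)$ comes from $(X,\omega,S)$. Then $R$ is a discrete,
$\pa$-stable subring of $\cK$, and $R^\perp=R$. Call $\beta$ \emph{adapted} if it
is independent of $K$ and kills $R^I$. In that case $\beta^\top$ has image in
$R^I$, and on $R^I$ we have
\begin{equation}\label{adapted}
A^\top=T,\qquad A=\tau T,\qquad P=0,\qquad P^\top=1 .
\end{equation}
Moreover $P^\top$ has image in $R^I$, so $P\Theta P^\top=0$ and $\beta'=\beta$.

The structure functions of \cite{ER2,E} are the $\exp\hbar\beta_{ij}$, for an
adapted polarization of the form
$$
\beta_{ij}=\sum_\alpha T_{ij}\lambda_\alpha\otimes r^\alpha+\varsigma_{ij},
\qquad \varsigma_{ij}\in(R\otimes R)[[\hbar]].
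$$
Here $(r^\alpha),(\lambda_\alpha)$ are dual bases of $R$ and of a Lagrangian
complement. Up to normalization of generators, the Cartan fields there are
$K^+=\exp X^+$ and $K^-=\exp(-X^-)$. In terms of kernels, (\ref{R1}) becomes
$$
[X^+,X^+]=0,\quad [X^+,X^-]=\hbar\beta(\tau^{-1}-1),\quad
[X^-,X^-]=\hbar(\beta^\top-\tau\beta^\top\tau^{-1}).
$$
Together with (\ref{R3}) and (\ref{Xe}), these are the relations of $U_\hbar\G'$
other than the vertex and Serre relations. The vertex relations are null, and the
Serre relations are constructed in \cite[sect.~3]{E} as null relations deforming
the classical ones. By the PBW theorems of \cite{ER2,E}, $U_\hbar\G'$ is a flat
deformation of the completed enveloping algebra of the centrally extended
$\A\otimes\cK$.

\begin{prop}
For this polarization, $U_\hbar\G'=U(\beta)$.
\end{prop}

{\em Proof.} Let $J$ and $J_0$ be the closed ideals of $\cT$ defining
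$U_\hbar\G'$ and $U(\beta)$. Flatness and Lemma~\ref{auto} give $J_0\subset J$.

Every defining relation of $J$ lies in $J_0$, except possibly the Serre relations
whose variables involve several points of $S$. Modulo $\hbar$, these follow from
the commutation of currents at distinct points, so they lie in $J_0+\hbar\cT$.
Since $\cT/J$ is torsion-free, they lie in $J_0+\hbar J$. By iteration, $J$ is
contained in the closure of $J_0+\hbar^n\cT$ for every $n$. Hence $J=J_0$.
\qed\medskip

Flatness serves only for this comparison. The theorems below are proved directly
from the definition in sect.~\ref{def}.

\section{Building blocks}\label{s2}

\subsection{Change of polarization}

\begin{prop}\label{gauge}
For any polarizations $\beta$ and $\wt\beta$, there is a topological isomorphism
$U(\wt\beta)\to U(\beta)$ which fixes $K$ and is the identity modulo $\hbar$.
\end{prop}

{\em Proof.} Operators attached to $\wt\beta$ will carry a tilde. Set
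$\mu=\wt\beta-\beta$. Since $\Theta=O(\hbar)$, successive approximation gives an
antisymmetric $\nu\in E_0$ such that
$$
2\nu+\nu A^{-1}\Theta(A^{-1})^\top\nu^\top=\mu .
$$
Set
$$
\gamma=\nu A^{-1},\quad A_1=A+\Theta\gamma^\top,\quad
\gamma'=-T\gamma^\top A_1^{-1},\quad T_1=T-\Theta\gamma'^\top .
$$
Then $\gamma,\gamma'\in E_0$, and
\begin{equation}\label{g1}
\gamma A_1-A^\top\gamma^\top=\mu,\qquad \gamma'A_1=-T\gamma^\top,\qquad
\gamma T_1=-A^\top\gamma'^\top ,
\end{equation}
the third identity being the transpose of the second. Set
$$
B^+=P+\gamma+\gamma',\qquad B^-=P-1+\tau\gamma+\gamma',\qquad
B=B^+-B^-=1+(1-\tau)\gamma .
$$
From (\ref{ids}) and (\ref{g1}) we get
\begin{align*}
B^+A_1&=\beta+(T-A^\top)\gamma^\top+\gamma A_1-T\gamma^\top=\wt\beta,\\
B^-A_1&=-\tau\beta^\top+(T-\tau A^\top)\gamma^\top+\tau\gamma A_1-T\gamma^\top
=-\tau\wt\beta^\top,\\
BT_1&=T-\Theta\gamma'^\top-(1-\tau)A^\top\gamma'^\top=T,\\
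\Theta B^\top&=A_1(1-\tau^{-1}).
\end{align*}
Therefore
\begin{equation}\label{g2}
BA_1=\wt A,\qquad BT_1=T,\qquad B\Theta B^\top=\wt\Theta,\qquad B^+=\wt PB,
\end{equation}
and
\begin{equation}\label{g3}
\wt\beta'=B^+T_1=\beta'+\gamma'T-T\gamma'^\top-\gamma'\Theta\gamma'^\top .
\end{equation}

We now define fields in $U(\beta)$. Let $Z=\hbar\gamma H$ and $Z'=\hbar\gamma'H$,
and let $\ell\in\hbar\cV$ be a scalar function to be chosen below. Set
$$
\wt e(z)=e(z)\exp(Z(z)+\ell(z)),\qquad \wt f(z)=f(z)\exp Z'(z).
$$
These products are defined because $\gamma,\gamma'$ have regular kernels. By
(\ref{R1}) and (\ref{R2}),
\begin{equation}\label{g4}
[H(z),\wt e(w)]=A_1(z,w)\wt e(w),\qquad [H(z),\wt f(w)]=-T_1(z,w)\wt f(w).
\end{equation}
Move all exponentials to the right in $\wt e(z)\wt f(w)$ and $\wt f(w)\wt e(z)$.
By the last identity of (\ref{g1}), the same factor appears in both, so
$$
[\wt e(z),\wt f(w)]=[e(z),f(w)]\,
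\exp\big(\ell(z)-\hbar(\gamma T)(z,w)\big)\exp Z(z)\exp Z'(w).
$$
The commutators of $Z,Z'$ with each other and with $X^\pm$ are regular scalar
functions, so they may be restricted to the diagonal. The Campbell--Hausdorff
formula then shows that $\wt e,\wt f$ satisfy (\ref{R3}), with $X^\pm$ replaced by
$$
\wt X^+=\hbar B^+H+c^++\ell,\qquad \wt X^-=\hbar B^-H+c^-+\tau\ell .
$$
Here $c^\pm\in\hbar\cV$ are independent of $\ell$, and $c^+\equiv c^-$ mod
$\hbar^2$.

Set $\wt H=(\wt X^+-\wt X^-)/\hbar$. It differs from $BH$ by a scalar function,
and $\wt H\equiv H$ mod $\hbar$. Since $1-\tau=O(\hbar)$, we can solve
\begin{equation}\label{ell}
\ell-\wt P(1-\tau)\ell=\wt P(c^+-c^-)-c^+ .
\end{equation}
With this choice, $\wt X^+=\hbar\wt P\wt H$ and $\wt X^-=\hbar(\wt P-1)\wt H$. By
(\ref{g2}) and (\ref{g4}), the fields $\wt e,\wt f,\wt H$ satisfy
(\ref{R1})--(\ref{R3}) for $\wt\beta$.

Let us check the null relations. With $v=\gamma A+\frac12\gamma\Theta\gamma^\top$,
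we have
$$
\wt e(z_1)\cdots\wt e(z_n)=e(z_1)\cdots e(z_n)\prod_{a<b}\exp\hbar v(z_a,z_b)\cdot
\exp\sum_a(Z+\ell)(z_a).
$$
Since $v-v^\top=\mu$, the equality $\Sh_{\wt\beta}F=0$ implies
$\Sh_\beta(F\prod_{a<b}\exp\hbar v)=0$. The last exponential expands into monomials
in $H$ whose coefficients are regular symmetric functions. Multiplication by such
functions preserves null relations. Hence $\wt e[F]=0$ for each defining null
relation of $U(\wt\beta)$. For $\wt f$, replace $v$ by
$v'=-\gamma'T+\frac12\gamma'\Theta\gamma'^\top$; by (\ref{g3}),
$v'-v'^\top=\beta'-\wt\beta'$.

We have obtained a continuous endomorphism of $\cT$, equal to the identity modulo
$\hbar$, which induces a morphism $U(\wt\beta)\to U(\beta)$. Exchanging $\beta$
and $\wt\beta$ gives a morphism in the other direction. Each composite $\theta$ has
the continuous inverse $\sum_{n\ge0}(1-\theta)^n$, so both morphisms are
isomorphisms. \qed

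\subsection{Change of sign}

\begin{prop}\label{sign}
There is a topological isomorphism $U(-\omega,\beta')\to U(\omega,\beta)$ fixing $K$.
\end{prop}

{\em Proof.} Mark the objects attached to $(-\omega,\beta')$ with a check. The
pairing and the kernel of each operator change sign, $T$ is unchanged, and
$\check\tau=\tau^{-1}$. With $B=P+\tau^{-1}(1-P)$, we have $BT=\check A$ and
$BA=T$. It follows that
$$
\check P=PB^{-1},\qquad \check\beta'=\beta,\qquad
B\Theta B^\top=(1-\tau^{-1})\check A^\top=-\check\Theta .
$$
Set $\check e[\phi]=f[\phi]$, $\check f[\phi]=e[\phi]$ and
$\check H[\phi]=-H[B^\top\phi]$. The identities above give (\ref{R1}) and
(\ref{R2}), and show that the two families of null relations are exchanged. They
also give $\check X^+=X^+$ and $\check X^-=\tau^{-1}X^-$. So (\ref{R3}) follows from
$\langle\phi\cdot\tau\psi,\exp X^-\rangle
=\langle(\tau^{-1}\phi)\psi,\exp\tau^{-1}X^-\rangle$. Since $\check B=B^{-1}$, the
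same construction gives the inverse. \qed

\subsection{The decomposition}

A nonzero formal one-form of order $n$ and residue $\rho$ is equal, in a suitable
coordinate, to
$$
\omega_{n,\rho}=\begin{cases}
z^ndz&(n\ge0,\ \rho=0),\\
\rho\,dz/z&(n=-1,\ \rho\ne0),\\
(z^n+\rho z^{-1})dz&(n\le-2).
\end{cases}
$$
The first two cases follow by integration. In the third, the new coordinate is
$z\exp y$, where $y\in\CC[[z]]$ is obtained by the implicit function theorem from
$$
e^{(n+1)y}+(n+1)\rho z^{-n-1}y=(n+1)z^{-n-1}\int(\omega-\rho\,dz/z).
$$

Let $U_{n,\rho}$ be the algebra attached to $(\CC((z)),\omega_{n,\rho})$. By
Prop.~\ref{gauge}, the choice of polarization does not matter. As in \cite{ER2},
the completed tensor product of such algebras is the quotient of the completed
tensor algebra on all their generators by the relations of each factor and the
commutation of distinct factors.

\begin{thm}\label{blocks}
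Let $n_s,\rho_s$ be the order and the residue of $\omega_s$. For every simple Lie
algebra $\A$ and every polarization $\beta$, there is a topological isomorphism
$$
U(\omega,\beta)\simeq\widehat{\bigotimes_{s\in S}}\,U_{n_s,\rho_s}
\big/(K^{(s)}-K^{(s')}).
$$
This applies in particular to $U_\hbar\G'$. Moreover $U_{n,\rho}\simeq U_{n,-\rho}$,
by an isomorphism fixing $K$.
\end{thm}

{\em Proof.} Choose coordinates in which $\omega_s=\omega_{n_s,\rho_s}$. By
Prop.~\ref{gauge}, we may assume that $\beta$ is block diagonal. Then so are
$A,\Theta,P$ and $\beta'$. The relations involving one point $s$ are those of
$U_{n_s,\rho_s}$. The others say that generators at distinct points commute. The
last statement follows from Prop.~\ref{sign}. \qed

\section{Representations at level zero}\label{s3}

\subsection{Weights}

Let $U=U(\beta)$ and $L=\CC((x))[[\hbar]]$, and let $\FF$ be an algebraic closure
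of the fraction field of $L$. A \emph{module} is a free $L$-module $M$ of finite
rank with a continuous $\CC[[\hbar]]$-algebra morphism $U\to\End_LM$. Simplicity,
isomorphisms and subquotients always refer to $M_\FF=M\otimes_L\FF$. We say that
$M$ is \emph{Schur} if the only endomorphisms of $M_\FF$ are scalars.

Any $L$-submodule of $\End_LM$ is closed. So the image of $U$ lies in the
$L$-algebra generated by the images of $K$ and the $e[\phi],f[\phi],H[\phi]$.

A \emph{point} is a $\CC[[\hbar]]$-algebra morphism $p:\cK[[\hbar]]\to\FF$. Let
$\cD$ be the free abelian group on the points. By linear independence of
characters, $\cD$ embeds in the space of linear forms on $\cK[[\hbar]]$. We make
it a $\ZZ[t^{\pm1}]$-module by $tp=p\circ q^{\pa/2}$.

\begin{lemma}\label{congr}
On a Schur module, $K$ acts by zero and the $H[\phi]$ commute. If $\chi_1,\chi_2$
are two of their joint eigenvalues, there exist $D_l\in\cD$, $l\in I$, such that
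for all $k\in I$ and $\phi\in\cK$,
$$
\hbar(\chi_1-\chi_2)(H_k[\pa\phi])=\sum_l\big((t^{b_{kl}}-t^{-b_{kl}})D_l\big)(\phi).
$$
\end{lemma}

{\em Proof.} $K$ acts by a scalar in $L$. By (\ref{R1}), the commutator
$[H_i[z_s],H_i[z_s^{-1}]]$ is $K$ times a unit of $L$. Taking traces gives $K=0$.
Then $\Theta=0$ and $A=T$. The elements $h[\phi]=H[T^{-1}\phi]$ satisfy
$$
[h[\phi],e[\psi]]=e[\phi\psi],\qquad [h[\phi],f[\psi]]=-f[\phi\psi].
$$

Suppose that some $e_l[\psi]$ has a nonzero component from the generalized
eigenspace of $\chi_2$ to that of $\chi_1$. Consider the $\FF$-span of these
components, as $\psi$ varies. On this span, $\ad h_k[\phi]=0$ for $k\ne l$, and
$\phi\mapsto\ad h_l[\phi]$ is a unital algebra morphism. So its joint eigenvalue
$\phi\mapsto(\chi_1-\chi_2)(h_l[\phi])$ is a point $p$, and
$(\chi_1-\chi_2)(H_k[\phi])=p(T_{kl}\phi)$. This is the stated relation, with
$D_l=p$ and the other $D$'s zero. The same holds for $f_l[\psi]$, with the
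opposite sign.

The stated relation is an equivalence relation on eigenvalues. We have shown that
each class gives a direct summand of $M_\FF$, so there is only one class.
\qed\medskip

Let $M$ be simple. The elements $e_i[1],f_i[1],H_i[1]$ define a representation of
$\A$ on $M/\hbar M$. By Hensel's lemma applied to the $H_i[1]$, its weight
decomposition lifts to a decomposition $M=\oplus M_\nu$. The $H[\phi]$ preserve
each $M_\nu$, and $e_i[\phi],f_i[\phi]$ shift $\nu$ by $\pm\alpha_i$.

Let $\lambda$ be a maximal weight, and let $v\in(M_\lambda)_\FF$ be a joint
eigenvector of the $H[\phi]$. By (\ref{R2}) and (\ref{R3}), the vectors
$f[\phi_1]\cdots f[\phi_n]v$ span a submodule, hence all of $M_\FF$. So $M_\lambda$
has rank one, and all weights are $\le\lambda$. We call the eigenvalue $\chi$ of
$v$ the \emph{top character}. By the usual highest weight argument, it determines
$M$. The rank of $M$ is at least the dimension of the simple $\A$-module
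$V(\lambda)$, and it equals one if $\lambda=0$.

Suppose that $\lambda$ is the fundamental weight $\varpi_j$. By Weyl group
symmetry, $M_{\lambda-\alpha_j}$ has rank one, while $M_{\lambda-2\alpha_j}$ and the
$M_{\lambda-\alpha_k}$, $k\ne j$, vanish. Let $\chi'$ be the eigenvalue on
$M_{\lambda-\alpha_j}$. As in Lemma~\ref{congr},
$$
p(\phi)=(\chi-\chi')(h_j[\phi])
$$
is a point. It is continuous, takes values in $L$, and satisfies
$f_j[\phi]v=p(\phi)f_j[1]v$. We say that $M$ has \emph{type} $(j,p)$.

\begin{lemma}\label{rigid}
Two simple modules of the same type are isomorphic.
\end{lemma}

{\em Proof.} Set $Q_k[\phi]=[e_k[1],f_k[\phi]]$. By (\ref{R3}),
$Q_k[\phi]-H_k[\phi]$ acts as $\hbar$ times an element of the closed algebra
generated by the $H$'s. Write $e_j[1]f_j[1]v=cv$. Then $Q_k[\phi]$ acts on $v$ by
$\delta_{jk}cp(\phi)$, and $Q_j[\phi]$ acts on $f_j[1]v$ by $-cp(\phi)$. So
\begin{equation}\label{Q}
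\chi(Q_k[\phi])=0\quad(k\ne j),\qquad \chi(Q_j[\phi])+\chi'(Q_j[\phi])=0 .
\end{equation}
Let $\chi_1,\chi_2$ be top characters of type $(j,p)$. On the $H$'s we have
$\chi_1'-\chi_2'=\chi_1-\chi_2$. Suppose that this difference is divisible by
$\hbar^n$. Subtracting the two instances of (\ref{Q}) shows that
$(\chi_1-\chi_2)(H_k[\phi])$, for $k\ne j$, and $2(\chi_1-\chi_2)(H_j[\phi])$ are
divisible by $\hbar^{n+1}$. Hence $\chi_1=\chi_2$. \qed

\subsection{Results on Yangians}\label{yang}

Let $Y$ be the Yangian of $\A$, with deformation parameter $1$ and Drinfeld
generators $x^\pm_{i,r},\xi_{i,r}$, normalized by
$[\xi_{i,0},x^\pm_{j,r}]=\pm b_{ij}x^\pm_{j,r}$. We use the following known facts.

\medskip\noindent
(Y1) Let $N$ be a finite-dimensional $Y$-module. Set
$\xi_i(u)=1+\sum_r\hbar^{r+1}\xi_{i,r}u^{-r-1}$. For
$\psi=\sum\psi_ru^r\in L[[u]]$, define operators on $N\otimes L$ by
$$
x_i^\pm[\psi]=\sum_r\hbar^r\psi_rx^\pm_{i,r},\qquad
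\eta_i[\psi]=\hbar^{-1}\res_u\psi\log\xi_i(u).
$$
The $\eta_i[\psi]$ commute, and
$$
[\eta_i[\phi],x_j^\pm[\psi]]=\pm x_j^\pm[\psi\,T_{ij}\phi],\qquad
[x_i^+[\phi],x_j^-[\psi]]=\delta_{ij}\hbar^{-1}\res_u\phi\psi\,\xi_i(u).
$$
Here $T_{ij}$ is formed with $d/du$ (see \cite{D2} and \cite[sect.~2]{GTL}).

\medskip\noindent
(Y2) The simple finite-dimensional modules of highest weight $\varpi_j$ are the
fundamental modules $W_j(a)$, $a\in\CC$, which are shifts of $W_j=W_j(0)$. On the
highest vector $v$, we have $\xi_{k,r}v=\delta_{jk}d_ja^rv$ and
$x^-_{j,r}v=a^rx^-_{j,0}v$ \cite{D2}.

\medskip\noindent
(Y3) Outside type $E_8$, a nontrivial $\A$-module of least dimension extends to
$Y$. In type $E_8$, the module $\A\oplus\CC$ does (see \cite{D1},
\cite[sect.~12.1]{CP}).

\medskip\noindent
(Y4) Set $\kappa=h^\vee\max_id_i$, where $h^\vee$ is the dual Coxeter number. The
square of the antipode is the shift by $\pm\kappa$, the sign depending on
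conventions \cite{D1,CP}. Any finite family of fundamental modules can be ordered
so that its tensor product is a highest weight module \cite{GT}. The composition
factors of a tensor product do not depend on the order of its factors \cite{Kn}.

\medskip
Let $d$ be the least dimension of a nontrivial simple finite-dimensional
$Y$-module, and let $I_0=\{i\in I:\dim W_i=d\}$.

\begin{lemma}\label{Y}
1) If $\lambda\ne0$ is dominant and $\dim V(\lambda)\le d$, then $\lambda$ is
fundamental. In particular, $I_0$ is not empty.

2) For each $i$, there is a finite-dimensional $Y$-module $N_i$ with
$\End_YN_i=\CC$, having $W_i$ and $W_i(-\kappa)$ as composition factors.
\end{lemma}

{\em Proof.} 1) By Weyl's formula, a nontrivial $\A$-module of least dimension is
fundamental. This and (Y3) settle all types but $E_8$. In type $E_8$, we have
$d\le249$, and the only nontrivial simple $\A$-module of dimension below $3875$ is
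the adjoint one, which is fundamental.

2) The module $W_i^{**}\otimes W_i^*\otimes W_i$ maps onto $W_i$ and onto
$W_i^{**}=W_i(\pm\kappa)$. Its three factors are fundamental. Reorder them to get a
highest weight module, and shift if necessary. \qed

\subsection{Construction of modules}

Fix $s\in S$ and set $L_s=\cK_s[[\hbar]]$, whose variable we write $x$. For a
continuous morphism $p:L_s\to L$ of $\CC[[\hbar]]$-algebras, let $p_*$ denote
extension of coefficients. We also view $p$ as a point. Every continuous point with
values in $L$ arises in this way, for a unique $s$.

\begin{prop}\label{functor}
There is an exact functor $N\mapsto\cF_s(N)=N\otimes L_s$ from finite-dimensional
$Y$-modules to $U$-modules, with the following properties.

1) $U$ and $Y$ generate the same $\FF$-algebra of operators on $p_*\cF_s(N)$.

2) $p_*\cF_s(W_j(a))$ is simple, of type $(j,p\circ q^{-a\pa})$.

3) The top character of any simple module of type $(j,p)$ satisfies
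$$
\hbar\chi(H_k[\pa\phi])=\delta_{jk}\big((t^{2d_j}-1)p\big)(\phi).
$$
\end{prop}

{\em Proof.} Let $K$ act by zero. For $\phi\in\cK$, set
$\pi\phi=\exp(-u\pa)\phi_s\in L_s[[u]]$. Thus $\pi$ is the substitution
$z=\exp(-u\pa)x$, and it takes $\omega$ to $-du$. Substitute also
$w=\exp(-v\pa)x$. The kernel of $\Pi$ becomes $1/(u-v)$ plus a power series. So by
(\ref{sing}),
\begin{equation}\label{flow}
\hbar\,\pi\beta_{ij}=\log\frac{u-v+\hbar b_{ij}/2}{u-v-\hbar b_{ij}/2}
+2\hbar g_{ij}(u,v),\qquad g_{ij}\in L_s[[u,v]],
\end{equation}
and $g_{ij}(u,v)=-g_{ji}(v,u)$.

Set $\bar\eta[\psi]=\eta[T^{-1}\psi]$, and
$$
G_i(u)=\exp\Big(\hbar\sum_j\bar\eta_j[g_{ij}(u,\cdot)]\Big)=\sum_{m\ge0}G_{i,m}u^m .
$$
We let the generators act by
$$
H_i[\phi]=\eta_i[\pi\phi],\quad
e_i[\phi]=\sum_mx_i^+[u^m\pi\phi]\,G_{i,m},\quad
f_i[\phi]=\sum_mG_{i,m}\,x_i^-[u^m\pi\phi].
$$
At each order in $\hbar$, these are differential operators in $\phi_s$ with matrix
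coefficients. So they define a continuous representation of $\cT$. Relations
(\ref{R1}) and (\ref{R2}) follow from (Y1).

Let us check (\ref{R3}). Conjugation by $G_i(u)$ multiplies the field $x_j^\pm(v)$
by $\exp(\pm\hbar g_{ij}(u,v))$. By antisymmetry of $g$,
$$
x_i^+(u)G_i(u)G_j(v)x_j^-(v)=G_j(v)x_i^+(u)x_j^-(v)G_i(u).
$$
It follows that
\begin{equation}\label{ef}
[e_i[\phi],f_j[\psi]]=\delta_{ij}\hbar^{-1}\res_u\pi(\phi\psi)\,\xi_i(u)G_i(u)^2 .
\end{equation}
On the other hand, $X^+=\hbar\beta h$ and $X^-=-\hbar\beta^\top h$ at $K=0$, and
$h_j[\phi]=\bar\eta_j[\pi\phi]$. By Lemma~\ref{pol}, the fields $\exp X_i^\pm(z)$
act as the two expansions of one meromorphic matrix function $k_i(z,x)$. By (Y1),
applying $\sum_j\bar\eta_j$ to the logarithm in (\ref{flow}) gives $\log\xi_i(u)$.
Hence $\pi k_i=\xi_i(u)G_i(u)^2$. The residue formula now gives
$$
\langle\phi,\exp X_i^+-\exp X_i^-\rangle=-\res_{z=x}\phi k_i\omega
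=\res_u\pi(\phi)\,\xi_i(u)G_i(u)^2 .
$$
With (\ref{ef}), this proves (\ref{R3}).

Modulo $\hbar$, the elements $e_i[1],f_i[1],H_i[1]$ act by the given representation
of $\A$ on $N$. So the null relations hold by Lemma~\ref{auto}. Exactness is clear.

1) The image of $U$ lies in the algebra generated by $Y$. Conversely, let $B$ be the
$L$-algebra generated by the image of $U$; it is closed. The $L$-span of the
$p(\pi\phi)$ is a subalgebra of $L[[u]]$. It contains
$p(\pi\phi)-p(\phi)=-u\,p(\pa\phi)+\cdots$, and $p(\pa\phi)$ is a unit for suitable
$\phi$. So this span is $u$-adically dense.

Hence $B$ contains all $\eta_i[\psi]$, and therefore the coefficients of
$G_i(u)^{\pm1}$. It also contains all $\sum_mx_i^+[u^m\psi]G_{i,m}$. Multiplying by
$G_i(u)^{-1}$, we find that it contains all $x_i^+[\psi]$. The same holds for the
$x_i^-[\psi]$.

2) Simplicity follows from 1). By (Y2), $f_j[\phi]v$ is $f_j[1]v$ multiplied by the
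value of $p(\pi\phi)$ at $u=\hbar a$. This value is $p(q^{-a\pa}\phi)$.

3) By Lemma~\ref{rigid} and 2), the module is isomorphic to $p_*\cF_s(W_j)$. On its
top vector, $\xi_k(u)=1+\delta_{jk}\hbar d_j/u$. So $\hbar\eta_k[\psi]$ acts by
$\delta_{jk}\int_{-\hbar d_j}^0\psi\,du$. Now take
$\psi=\pi\pa\phi=-\frac d{du}\pi\phi$. \qed

\section{Classification}\label{s4}

\subsection{Linked points}

\begin{lemma}\label{PF}
The kernel of the matrix $(\sin(\pi b_{kl}/\kappa))_{k,l\in I}$ contains a vector
with positive entries.
\end{lemma}

{\em Proof.} Consider the matrix $(\sin(b_{kl}\theta)/\sin(d_k\theta))$. In the
simply laced case, it is $2\cos\theta$ minus the adjacency matrix of the Dynkin
diagram, whose largest eigenvalue is $2\cos(\pi/\kappa)$. In the other cases, its
determinant and the value of $\kappa$ are
$$
\begin{array}{c|cccc}
&B_n&C_n&F_4&G_2\\ \hline
\det&2\cos(2n-1)\theta&2\cos(n+1)\theta&2\cos6\theta-1&2\cos4\theta-1\\
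\kappa&4n-2&2n+2&18&12
\end{array}
$$
In every case, the first positive zero of the determinant is $\pi/\kappa$.

The symmetric matrix $(\sin b_{kl}\theta)$ is positive definite for small
$\theta>0$. It is therefore positive semidefinite and singular at
$\theta=\pi/\kappa$. There its off-diagonal entries are negative on the edges of the
diagram and zero elsewhere. The Perron--Frobenius theorem gives the result. \qed

\begin{prop}\label{link}
If simple modules of types $(j,p_1)$ and $(j,p_2)$ are subquotients of one Schur
module, then $p_2=p_1\circ q^{m\kappa\pa}$ for some $m\in\ZZ$.
\end{prop}

{\em Proof.} By Lemma~\ref{congr} and Prop.~\ref{functor}, 3), we have in $\cD$
$$
\sum_l(t^{b_{kl}}-t^{-b_{kl}})D_l=\delta_{jk}(t^{2d_j}-1)(p_1-p_2),\qquad k\in I.
$$
Since $p_1\circ\pa\not\equiv0$ mod $\hbar$, the points $t^np_1$, $n\in\ZZ$, are
distinct. They span a direct summand of $\cD$, isomorphic to $\ZZ[t^{\pm1}]$.
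Project the equations to this summand. Then $p_1-p_2$ becomes $1-t^n$ if
$p_2=t^np_1$, and becomes $1$ if $p_2$ is not in the orbit of $p_1$.

Specialize $t$ to $\zeta=e^{i\pi/\kappa}$ and pair with the vector of
Lemma~\ref{PF}. The left side gives zero. Since $0<d_j<\kappa$, we have
$\zeta^{2d_j}\ne1$. So the second case is impossible, and in the first case
$\zeta^n=1$. Thus $n=2m\kappa$ for some $m\in\ZZ$. \qed

\subsection{The isomorphism theorem}

\begin{thm}\label{class}
Fix a simple Lie algebra $\A$. Let $U$ and $U'$ be the algebras attached to
$(S,\omega)$ and $(S',\omega')$, with arbitrary polarizations. They are isomorphic
as topological $\CC[[\hbar]]$-algebras if and only if there is a bijection
$s\mapsto s'$ from $S$ to $S'$ such that
$$
n_s=n'_{s'},\qquad \rho_s=\pm\rho'_{s'}\qquad\text{for all }s\in S,
$$
where the sign may depend on $s$.
\end{thm}

{\em Proof.} The condition is sufficient by Thm.~\ref{blocks}. Conversely, let
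$\Phi:U\to U'$ be an isomorphism. Pullback by $\Phi$ preserves ranks, simple
modules, Schur modules and subquotients. It commutes with extension of
coefficients.

Fix $(i,s')\in I_0\times S'$, take $L=L_{s'}$, and set $M'=\cF_{s'}(W_i)$. This
module is simple of rank $d$, and its type is $(i,\mathrm{id})$. So $M=\Phi^*M'$ is
simple of rank $d>1$. By Lemma~\ref{Y}, 1), its highest weight is fundamental. Let
$(j,p)$ be its type, with $p:L_s\to L_{s'}$. By Lemma~\ref{rigid} and
Prop.~\ref{functor},
\begin{equation}\label{MW}
M\simeq p_*\cF_s(W_j).
\end{equation}
In particular, $j\in I_0$.

Let $\sigma$ be the automorphism $q^{\kappa\pa'}$ of $L_{s'}$. The modules
$\sigma_*M'$ and $\cF_{s'}(W_i(-\kappa))$ both have type $(i,\sigma)$, so they are
isomorphic. By Lemma~\ref{Y}, 2) and Prop.~\ref{functor}, 1), $\cF_{s'}(N_i)$ is
then a Schur module having $M'$ and $\sigma_*M'$ as subquotients. Its pullback is a
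Schur module having $M$ and $\sigma_*M$ as subquotients. Their types are $(j,p)$ and
$(j,\sigma p)$. By Prop.~\ref{link},
$$
q^{\kappa\pa'}\circ p=p\circ q^{m\kappa\pa}\qquad\text{for some }m\in\ZZ .
$$
Let $p_0:\cK_s\to\cK'_{s'}$ be the reduction of $p$ modulo $\hbar$. The terms of
order one in $\hbar$ give
\begin{equation}\label{der}
\pa'\circ p_0=m\,p_0\circ\pa .
\end{equation}

Now apply the same construction to $\Phi^{-1}$ and $(j,s)$. The module
$(\Phi^{-1})^*\cF_s(W_j)$ has a type $(i_1,\wt p)$, with $\wt p:L_{s'_1}\to L_s$,
and $\pa\circ\wt p_0=\wt m\,\wt p_0\circ\pa'$ for some integer $\wt m$. Extend
coefficients along $p$. By (\ref{MW}), the result is isomorphic to $M'$. Comparing
types gives
$$
i_1=i,\qquad s'_1=s',\qquad p\circ\wt p=\mathrm{id}.
$$
So $p_0$ is a continuous isomorphism of local fields, and $m\wt m=1$. Thus
$m=\pm1$, and (\ref{der}) says that $p_0$ takes $\omega_s$ to $\pm\omega'_{s'}$.

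By symmetry, $(i,s')\mapsto(j,s)$ is a bijection from $I_0\times S'$ to
$I_0\times S$. It preserves the order and the square of the residue. Dividing
multiplicities by the cardinality of $I_0$ gives the result. \qed

\begin{corollary}
The decomposition of Thm.~\ref{blocks} is unique, up to the order of the factors
and the signs of the residues. Blocks with distinct $(n,\rho^2)$ are not isomorphic,
and no block is a product of several blocks. The algebra $U_\hbar\G'$ determines the
genus of $X$.
\end{corollary}

{\em Proof.} The first two statements are cases of Thm.~\ref{class}. The last one
follows from $\sum_sn_s=2g-2$. \qed

\begin{remark}\label{correction}
In \cite[Thm.~3.1]{ER3}, the block at $s$ depends only on $n_s$. The proof there
starts from a coordinate in which $\omega=z^{n_s}dz$. At a pole, such a coordinate
exists for only one value of the residue.

This is a real obstruction. Take $X=\CC P^1$, $S=\{0,1,\infty\}$ and
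$\omega=dz/z+a\,dz/(z-1)$, with $a\ne0,-1$. All orders equal $-1$. But the
invariant is $\{1,a^2,(1+a)^2\}$, so there are uncountably many non-isomorphic
topological algebras $U_\hbar\G'$ in this family.

Likewise, $U_{n,0}$ and $U_{-n-2,0}$ are not isomorphic for $n\ge0$, although the
blocks of these two orders are identified in \cite{ER3}. The substitution
$z\mapsto1/z$ does not respect the completions.
\end{remark}

\section{Regular subalgebras}\label{s5}

Let $(\cK,\omega)$ come from $(X,\omega,S)$, and let $\beta$ be adapted. The
regular subalgebra $U_\hbar\G_R\subset U(\beta)$ consists of the series
$\sum\hbar^na_n$, where each $a_n$ is a polynomial in the $e[r],f[r],H[r]$,
$r\in R^I$.

\begin{thm}\label{torelli}
Fix a simple Lie algebra $\A$. The regular subalgebras attached to $(X,\omega,S)$
and $(X',\omega',S')$ are isomorphic as $\CC[[\hbar]]$-algebras if and only if there
is an isomorphism $X'-S'\to X-S$ pulling $\omega$ back to $\pm\omega'$.
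\end{thm}

{\em Proof.} We will use the following observation. Suppose that an operator in
$E_+$ kills $R^I$ and has image in $R^I$. Then its kernel has components in
$R\otimes R$ at each order in $\hbar$, because $R$ is discrete and $R^\perp=R$.

{\em Sufficiency.} By (\ref{adapted}), the isomorphism of Prop.~\ref{sign} exchanges
$e[r]$ and $f[r]$, and sends $H[r]$ to $-H[r]$. It remains to compare two adapted
polarizations, using the notation of Prop.~\ref{gauge}.

The kernel of $\mu$ lies in $(R\otimes R)[[\hbar]]$. By (\ref{adapted}),
$\nu=\mu/2$ and $\gamma=\gamma'=\frac12\mu T^{-1}$. The fields $X^+,Z,Z'$ involve
only the commuting elements $H[r]$, and $\mu(z,z)=0$, so $c^+=0$. The observation,
applied to $(P-1)\Theta\gamma^\top$, shows that $c^-$ has coefficients in $R$. Hence
$\ell=0$ by (\ref{ell}), and $\wt H[r]=H[r]$. Moreover, $\wt e[r]$ and $\wt f[r]$
lie in $e[r]+\hbar U_\hbar\G_R$ and $f[r]+\hbar U_\hbar\G_R$. So the isomorphism of
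Prop.~\ref{gauge} maps one regular subalgebra onto the other.

{\em Necessity.} We repeat sects.~\ref{s3} and \ref{s4}, with $\cK$ replaced by
$R$. The coefficient ring is now $L=k[[\hbar]]$, where $k$ is $\CC(X)$ or
$\CC(X')$, and no continuity is required of modules. There are three things to
check.

a) {\em The relations.} By (\ref{adapted}), the elements $H[r]$ commute, and
(\ref{R2}) holds on $R^I$ with $A=T$. The field $X^-$ has coefficients in $R$, so
the second term of (\ref{R3}) vanishes. At each order in $\hbar$, the first term is
a polynomial in the $H[r]$, and its leading term is $H[\phi\psi]$. These are the
only relations used in Lemmas~\ref{congr} and \ref{rigid} and in the definition of
types.

b) {\em The functor $\cF_s$ is defined over $R[[\hbar]]$.} Let $\beta_{(n)}$ be the
coefficient of $\hbar^n$ in $\beta$, and let $r\in R$ be nonconstant. The
corresponding coefficient of $T$ is a differential operator of order at most $n$.
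Therefore
$$
(\ad r)^{n+1}\beta_{(n)}=-(\ad r)^{n+1}\beta_{(n)}^\top .
$$
The left side kills $R^I$, and the right side has image in $R^I$. By the
observation, $(r(z)-r(w))^{n+1}\beta_{(n)}(z,w)$ has components in $R\otimes R$.

So the coefficients of the $g_{ij}$ in (\ref{flow}) lie in $R[1/\pa r]$, for every
such $r$. The functions $\pa r$ have no common zero on $X-S$, so these coefficients
lie in $R$. Thus $U_\hbar\G_R$ acts on $N\otimes R[[\hbar]]$; call this module
$\cF(N)$. For any morphism $p:R[[\hbar]]\to L$, some $p(\pa r)$ is a unit, again
because the $\pa r$ have no common zero. So Props.~\ref{functor} and \ref{link} hold
for the modules $p_*\cF(N)$.

c) {\em Types are integral.} Let a simple module of type $(j,p)$ be given by
matrices with entries in $R'[[\hbar]]$. Modulo $\hbar$, the projectors on its weight
spaces are polynomials over $\CC$ in the $H_k[1]$. Their idempotent lifts therefore
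have entries in $R'[[\hbar]]$. The values $\chi(h_j[r])$ and $\chi'(h_j[r])$ are
traces of the products of $h_j[r]$ with two of these idempotents. So $p$ takes
values in $R'[[\hbar]]$, and its formation commutes with extension of coefficients.

The proof of Thm.~\ref{class} now applies to an isomorphism of regular subalgebras.
It gives morphisms $p_0:R\to R'$ and $\wt p_0:R'\to R$, with
$$
p_0\wt p_0=\mathrm{id},\qquad \pa'\circ p_0=\pm p_0\circ\pa .
$$
A surjection between one-dimensional domains is an isomorphism. So $p_0$ defines an
isomorphism $X'-S'\to X-S$, which pulls $\omega$ back to $\pm\omega'$. \qed

\end{document}
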